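# A logarithmic factor in the discrepancy of nearly convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $N$ points in the unit square, with arbitrary nonnegative weights, we show that the discrepancy with respect to polygons of total curvature at most $2\pi+\varepsilon$ is at least $c\,\varepsilon^{1/3}N^{-2/3}(\log N)^{2/3}$ when $N$ is large. Thus the rate $N^{-2/3}$ in Schmidt's lower bound for convex sets is unattainable once convexity is relaxed by any fixed amount. We also construct weighted points whose discrepancy on these classes, and in particular on all convex sets, is $O(N^{-2/3}(\log N)^{5/6})$.

## 1. Introduction

Given points $p_1,\dots,p_N$ in $U=[0,1]^2$, one estimates the area $|A|$ of a set $A\subset U$ by the fraction of the points that fall in $A$. More generally, one uses a *rule with $N$ nodes*,
$$\mu=\sum_{i=1}^N w_i\delta_{p_i},\qquad w_i\ge0 .$$
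Its discrepancy on a class $\mathcal A$ of sets is
$$D(\mu,\mathcal A)=\sup_{A\in\mathcal A}\bigl|\mu(A)-|A|\bigr| .$$
For equal weights $1/N$ and the class $\mathcal C$ of convex subsets of $U$, this is the isotropic discrepancy studied by Zaremba (1970).

A square grid gives the order $N^{-1/2}$ on $\mathcal C$, but much better is possible. Schmidt (1975) proved the lower bound $cN^{-2/3}$, and Beck (1988) attained it up to a factor $(\log N)^4$. As far as we know, these are still the best bounds, and it is open whether any logarithmic factor is needed. Such factors are sometimes artifacts of the method. For triangles and rotated rectangles, Smirnov (2026) recently removed one.

A polygon is convex exactly when its total curvature is $2\pi$. In this paper we settle the question of the logarithm for polygons of total curvature at most $\kappa$, for every $\kappa>2\pi$. Our main result, Theorem 3, says that a power of $\log N$ is necessary, even when the weights may be chosen freely. Theorem 4 says that, with suitable weights, a power smaller than one is sufficient. The second result includes convex sets. The first does not, so the necessity of the logarithm at $\kappa=2\pi$ remains open.

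Section 2 recalls what we use from the literature, and Section 3 states the results. The lower bound is proved in Sections 4 and 5, and the upper bound in Sections 6 and 7.

## 2. Earlier bounds and some definitions

The letters $c,C$ denote positive absolute constants that may change from line to line. A *dyadic* number is an integer power of two, and $e(t)=e^{2\pi it}$. We write $S^{[r]}$ for the closed $r$-neighborhood of a set $S\subset\mathbb R^2$.

**Definition 1.** A *polygon* is the closed region bounded by a simple closed polygonal curve. Its *total curvature* is the sum of the absolute values of its exterior angles. The class of polygons in $U$ with total curvature at most $\kappa$ is denoted by $\mathcal P_\kappa$.

The signed exterior angles add up to $2\pi$. Hence the total curvature is $2\pi$ plus twice the total turning at the reflex vertices. Approximating convex sets from inside and outside gives $D(\mu,\mathcal P_{2\pi})=D(\mu,\mathcal C)$.

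The two classical bounds are as follows.

**Theorem 1** [Schmidt (1975)]. *Every rule with $N$ nodes and weights $1/N$ satisfies $D(\mu,\mathcal C)\ge cN^{-2/3}$.*

**Theorem 2** [Beck (1988)]. *For $N\ge2$, some rule with $N$ nodes and weights $1/N$ satisfies $D(\mu,\mathcal C)\le CN^{-2/3}(\log N)^4$.*

Our proofs use two other known facts. The first is the entropy bound of Bronshtein (1976). A uniformly bounded, uniformly Lipschitz family of convex functions on $[0,1]$ has, for $0<b<1$, a $b$-net in the supremum norm with $\exp(O(b^{-1/2}))$ elements. The second concerns the disc $B_r$ of radius $r$:
$$\int_0^{1/4}|\widehat{1_{B_r}}(k)|^2\,dr\ge c(1+|k|)^{-3},\qquad k\in\mathbb Z^2. \tag{1}$$
This follows from $\widehat{1_{B_r}}(k)=rJ_1(2\pi r|k|)/|k|$ and the asymptotics of the Bessel function. See Chapter 6 of Montgomery (1994) for its use in discrepancy theory.

## 3. The main results

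**Theorem 3.** *There is an absolute constant $N_0$ with the following property. If $N\ge N_0$ and $(\log N)^{-2}\le\varepsilon\le1/2$, then every rule $\mu$ with $N$ nodes satisfies*
$$D(\mu,\mathcal P_{2\pi+\varepsilon})\ge c\,\varepsilon^{1/3}N^{-2/3}(\log N)^{2/3}.$$

**Theorem 4.** *For every $N\ge2$ there is a rule $\mu$ with at most $N$ nodes such that, for all $\kappa\ge2\pi$,*
$$D(\mu,\mathcal P_\kappa)\le C\kappa\,N^{-2/3}(\log N)^{5/6}.$$
*In particular, $D(\mu,\mathcal C)\le CN^{-2/3}(\log N)^{5/6}$.*

**Remark 1.** Theorem 3 applies to ordinary, equally weighted point sets. It exceeds Schmidt's bound by an unbounded factor whenever $\varepsilon(\log N)^2\to\infty$. Nonconvex polygons enter its proof only through Lemma 1. Theorem 4 improves the exponent in Theorem 2 at the price of unequal weights. We do not determine the exact exponent, which for weighted rules and fixed $\kappa>2\pi$ lies between $2/3$ and $5/6$.

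**Remark 2.** The lower bound obtains a contribution from each of about $\log N$ shapes of empty cells, as in Roth (1954). It passes from short cells to long ones by Fourier analysis, in the tradition of Beck (1987) and Montgomery (1994). The additional step is to collect the errors of all these shapes on the boundary of a single polygon.

In the upper bound, the use of randomized pieces of lattices is in the spirit of Beck (1988). The chaining argument is of the kind behind the exponent $3/4$ in Leighton and Shor (1989) and in the ellipsoid theorem of Talagrand (2005). We use it with brackets, as in Andersen et al. (1988). The same exponent governs last passage percolation with critical tails [Ganguly, Ginsburg and Nam (2024); Baslingker, Spivak and Virág (2026)], and Lemma 7 is an estimate of that type.

## 4. Preliminaries on thin triangles

In this section and the next, $\mu$ and $\varepsilon$ are as in Theorem 3, and $N$ is large. Put
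$$R=N^{1/3},\qquad G=\max\{\varepsilon,\;R^2D(\mu,\mathcal P_{2\pi+\varepsilon})\},\qquad \beta=144\,G/\varepsilon .$$
We may assume $G\le\log N$, since otherwise there is nothing to prove. Then $144\le\beta\le144(\log N)^3$.

Apply the map $(x,y)\mapsto(Rx,R^2y)$, multiply the weights by $N$, and add up all translates by $R\mathbb Z\times R^2\mathbb Z$. We keep the name $\mu$ for the resulting periodic measure and set $\nu=\mu-dx\,dy$. The quotient torus $\mathbb T$ has area $N$, and $\mathbb E$ denotes the average over $\mathbb T$.

An $R\times R^2$ box meets at most nine closed period cells. Hence
$$|\nu(S)|\le 9GR\quad\text{for every convex set $S$ contained in such a box.} \tag{2}$$

Let $\Theta=[R/4,R/2]$. For $\theta\in\Theta$, consider the triangle
$$\Delta^\theta_{\ell,h}=\{(x,y):|x|\le\ell,\ 0<y-\theta x\le h(1-|x|/\ell)\},$$
which has area $\ell h$, and put $T_{\ell,h}(z,\theta)=\nu(z+\Delta^\theta_{\ell,h})$. Heights $h$ are always dyadic and at least $1$. With $H_\ell=\varepsilon R\ell/8$, define
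$$Y_\ell(z,\theta)=\max_{h\le H_\ell}\bigl(|T_{\ell,h}(z,\theta)|-\beta h/\ell\bigr)_+ .$$
The subtracted term is a charge for the curvature needed to go around the triangle.

**Lemma 1.** *If $1\le\ell\le R/2$ and $\theta\in\Theta$, then $\mathbb EY_\ell(\cdot,\theta)\le144\,G\ell$.*

*Proof.* Fix $z$ and let $z_k=z+2k\ell(1,\theta)$ for $0\le k<\lfloor R/(2\ell)\rfloor$. We first show that, for any subset of these indices and any heights $h_k$,
$$\sum_k h_k\le2H_\ell\quad\Longrightarrow\quad\Bigl|\sum_kT_{\ell,h_k}(z_k,\theta)\Bigr|\le18GR. \tag{3}$$

The triangles are disjoint and lie in an $R\times R^2$ box. Their union is $\{f(x)<y\le F(x)\}$, where $f$ is linear with slope $\theta$ and $F-f$ is a sum of tents. In the original coordinates, all slopes of $F$ are at least $1/4-\varepsilon/4>0$. The upward jumps of the slope add up to at most $2\sum h_k/(\ell R)\le\varepsilon/2$.

It follows that the part of a period cell on or below the graph of $F$ is empty, a single point, or a copy of a member of $\mathcal P_{2\pi+\varepsilon}$. The same holds for $f$. Taking differences in at most nine cells proves (3).

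Now consider the indices with $Y_\ell(z_k,\theta)>0$, choose maximizing heights $h_k$, and divide these indices into two families according to the sign of $T_{\ell,h_k}$. Suppose one family had total height at least $H_\ell$. It would contain a subfamily with total height in $[H_\ell,2H_\ell]$. By (3), the sum of $Y_\ell$ over that subfamily would be at most $18GR-\beta H_\ell/\ell=0$, which is impossible.

Thus (3) applies to both families, and $\sum_kY_\ell(z_k,\theta)\le36GR$. There are at least $R/(4\ell)$ indices, so averaging over $z$ finishes the proof. ∎

Let $H$ be the largest dyadic number not exceeding $R^{4/5}$. The next lemma replaces the maximum over heights by a sum.

**Lemma 2.** *If $\sqrt\beta\le\ell\le R/12$ and $\theta\in\Theta$, then*
$$\sum_{h\le H}\mathbb E\bigl(|T_{\ell,h}|-2\beta h/\ell\bigr)_+\le CG\ell\log(2\ell^2/\beta).$$

*Proof.* Note that $H\le H_\ell$. First consider the terms with $2\beta h/\ell<|T_{\ell,h}|\le51\ell h$. For these, $|T_{\ell,h}|\le2Y_\ell$ and $h\le\ell Y_\ell/\beta$. Their sum is therefore at most
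$$\sum_{h\le\ell Y_\ell/\beta}\min(51\ell h,\,2Y_\ell)\le CY_\ell\log(2\ell^2/\beta),$$
and Lemma 1 applies.

The weights are nonnegative, so $T_{\ell,h}\ge-\ell h$. Only the terms with $T_{\ell,h}>51\ell h$ remain. Let
$$\Pi_r=\{(x,y):|x|\le2\ell,\ |y-\theta x|\le r\}.$$
For a node $p$, let $r(p)$ be the largest dyadic $r\in[1,R^2/8]$ with $\mu(p+\Pi_r)>51\ell r$, and let $r(p)=0$ if there is none. Since $|\Pi_r|=8\ell r$ and $G\le\varepsilon\ell^2/144$, inequality (2) gives $r(p)\le\varepsilon R\ell/688$. In particular, $2r(p)\le R^2/8$ and $8r(p)\le H_{6\ell}$.

A translate of $\Delta^\theta_{\ell,h}$ that contains $p$ lies in $p+\Pi_h$. If its mass exceeds $51\ell h$, then $h\le r(p)$. By Fubini's theorem,
$$\sum_{h\le H}\int_{\mathbb T}T_{\ell,h}\,1_{\{T_{\ell,h}>51\ell h\}}\,dz\le\int_{\mathbb T}\sum_{h\le r(p)}\ell h\,d\mu(p)\le2\sum_r\ell r\,\mu(E_r), \tag{4}$$
where $E_r$ is the set of nodes in $\mathbb T$ with $r(p)=r$.

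Choose a maximal family $p_1,\dots,p_n\in E_r$ for which the sets $p_i+\frac12\Pi_r$ are disjoint in $\mathbb T$. The sets $p_i+\Pi_r$ cover $E_r$. By the definition of $r(p_i)$ we have $\mu(p_i+\Pi_{2r})\le102\ell r$, so $\mu(E_r)\le102\ell rn$.

If $z\in p_i-(0,2r)+\frac12\Pi_r$, then $z+\Delta^\theta_{6\ell,8r}$ contains $p_i+\Pi_r$. For such $z$,
$$Y_{6\ell}(z,\theta)>51\ell r-48\ell r-\frac{8\beta r}{6\ell}>\ell r .$$
These points $z$ fill a set of area $2\ell rn$, so $\mu(E_r)\le51\,|\{Y_{6\ell}>\ell r\}|$. Hence (4) is at most $204\int_{\mathbb T}Y_{6\ell}\,dz$. We divide by $N$ and use Lemma 1 again. ∎

## 5. Proof of Theorem 3

### 5.1. Some lemmas on Fourier multipliers

Fix a smooth even function $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $[-\frac1{32},\frac1{32}]$ and supported in $[-\frac1{16},\frac1{16}]$. Put $\psi(\eta)=\varphi(\eta)-\varphi(2\eta)$, which is supported in $\frac1{64}\le|\eta|\le\frac1{16}$. Let $W_{\ell,h}(\cdot,\theta)$ be the real function on $\mathbb T$ obtained by applying to $\nu$ the multiplier
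$$\varphi\bigl(\ell(\xi+\theta\eta)\bigr)\,\psi(h\eta).$$

The multiplier that produces $T_{\ell,h}/(\ell h)$ is $t(\ell(\xi+\theta\eta),h\eta)$, where
$$t(u,v)=\iint_{0<y\le1-|x|}e(ux+vy)\,dx\,dy .$$
The real part of $t$ is positive for $|u|,|v|\le\frac1{16}$. Thus $\varphi(u)\psi(v)/t(u,v)$ is a fixed smooth function with compact support. Consequently $W_{\ell,h}$ is the convolution of $T_{\ell,h}/(\ell h)$ with a kernel whose $L^1$ norm is an absolute constant $C_0$.

For an interval $I$, write $\langle F\rangle_I=R^{-1}\int_I\mathbb EF(\cdot,\theta)\,d\theta$. Set
$$s_\ell=2C_0\beta/\ell^2,\qquad L(\ell,h)=\bigl\langle(|W_{\ell,h}|-s_\ell)_+\bigr\rangle_\Theta .$$
The convolution formula and Lemma 2 give
$$\sum_{h\le H}hL(\ell,h)\le CG\log(2\ell^2/\beta),\qquad\sqrt\beta\le\ell\le R/12. \tag{5}$$

We next compare two different lengths.

**Lemma 3.** *Let $0<\ell\le\ell'$, and let the interval $I'\subset\Theta$ contain the $16h/\ell$-neighborhood of the interval $I$. Then $W_{\ell,h}=V_1+V_2$ on $\mathbb T\times I$, where*
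$$\langle V_1^2\rangle_I\le C\frac{\ell'}{\ell}\bigl\langle\min(W_{\ell',h}^2,s_{\ell'}^2)\bigr\rangle_{I'},\qquad\langle|V_2|\rangle_I\le C\frac{\ell'}{\ell}L(\ell',h).$$

*Proof.* Take a smooth, real, even function $\psi_1$ supported in $\frac1{128}\le|\eta|\le\frac18$ and equal to $|\eta|/\|\varphi\|_2^2$ on the support of $\psi$. Let $P_{\theta,\theta'}$ be the operator with multiplier
$$m_{\theta,\theta'}=\varphi\bigl(\ell(\xi+\theta\eta)\bigr)\,\varphi\bigl(\ell'(\xi+\theta'\eta)\bigr)\,\psi_1(h\eta),$$
and define
$$(SF)(\cdot,\theta)=\frac{\ell'}h\int P_{\theta,\theta'}F(\cdot,\theta')\,d\theta' .$$
Since $\int\varphi(\ell'(\xi+\theta'\eta))^2d\theta'=\|\varphi\|_2^2/(\ell'|\eta|)$, we have
$$SW_{\ell',h}=W_{\ell,h},\qquad\frac{\ell'}h\int|m_{\theta,\theta'}|^2d\theta'\le C.$$

The multiplier vanishes unless $|\theta-\theta'|\le16h/\ell$. Each of its three factors is the Fourier transform of a measure of total variation at most $C$, so $P_{\theta,\theta'}$ has norm at most $C$ on $L^1$. Using this for $j=1$, and Cauchy–Schwarz at each frequency for $j=2$, we get
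$$\mathbb E|SF(\cdot,\theta)|^j\le C\frac{\ell'}h\int_{|\theta'-\theta|\le16h/\ell}\mathbb E|F(\cdot,\theta')|^j\,d\theta' .$$
Hence $\langle|SF|^j\rangle_I\le C(\ell'/\ell)\langle|F|^j\rangle_{I'}$ for $j=1,2$. Let $F_1$ be $W_{\ell',h}$ clipped to $[-s_{\ell'},s_{\ell'}]$, and take $V_1=SF_1$ and $V_2=S(W_{\ell',h}-F_1)$. ∎

The following lemma is the only place where the number of nodes is used.

**Lemma 4.** *There is an absolute constant $a\in(0,1]$ such that, for every dyadic $h_0\in[1,R^{1/20}]$ and every $\theta\in\Theta$,*
$$\sum_{h_0\le h\le H}\mathbb E|W_{a/h_0,h}(\cdot,\theta)|\ge\tfrac14 .$$

*Proof.* Put $\ell=a/h_0$, and let $k_h$ be the kernel on $\mathbb R^2$ with Fourier transform $\varphi(\ell(\xi+\theta\eta))\varphi(h\eta)$. Telescoping gives
$$\sum_{h_0\le h\le H}W_{\ell,h}=k_{h_0}*\nu-k_{2H}*\nu .$$

The kernel $k_{h_0}$ has integral $1$. Its $L^1$ norm outside a suitable parallelogram $B$ of area $C\ell h_0=Ca$ is at most $1/20$. Choose $a$ so that $|B|\le1/4$. The translates of $B$ by the $N$ nodes then cover at most a quarter of $\mathbb T$. Since $\mu(\mathbb T)\le2N$, we obtain
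$$\mathbb E|k_{h_0}*\nu|\ge\tfrac34-\mathbb E\bigl(|k_{h_0}|1_{B^c}*\mu\bigr)\ge\tfrac34-\tfrac1{10}>\tfrac12 .$$

To estimate the other term, return to the unit torus, and let $c_j$, $j\in\mathbb Z^2$, be the Fourier coefficients of the original rule minus Lebesgue measure. By (2), every disc of radius at most $1/4$ has error at most $9GR^{-2}$. Parseval's identity and (1) give
$$\sum_j|c_j|^2(1+|j|)^{-3}\le CG^2R^{-4}.$$
On the support of $\widehat{k_{2H}}$ we have $|\eta|\le R^{-4/5}$ and $|\xi|\le2R^{1/5}$, so $j=(R\xi,R^2\eta)$ satisfies $|j|\le3R^{6/5}$. Thus $\mathbb E|k_{2H}*\nu|^2\le CG^2R^{-2/5}$, which is less than $1/16$ for large $N$. ∎

### 5.2. The iteration and the proof of Theorem 3

Let $K\ge4$ be an absolute constant, to be chosen shortly. Put $\ell_n=K^n\sqrt\beta$, and let $n^*$ be the first index with $\ell_n\ge R^{1/2}$. Let $I_{-1}=[R/3,2R/5]$, and let $I_n$ be the $R^{9/10}$-neighborhood of $I_{n-1}$. For large $N$ we have $I_{n^*}\subset\Theta$. Also $16h/\ell\le R^{9/10}$ in every use of Lemma 3 below. Define
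$$\mathcal E_n(h)=\ell_nh\,\bigl\langle\min(W_{\ell_n,h}^2,s_{\ell_n}^2)\bigr\rangle_{I_n}.$$

For real $u,v$ and $s>0$ we have $\min((u+v)^2,s^2)\le4u^2+2s|v|$. Lemma 3 therefore yields, for $n<n^*$,
$$\mathcal E_n(h)\le C_1\mathcal E_{n+1}(h)+C_1K^{1-n}\sqrt\beta\,hL(\ell_{n+1},h),$$
where $C_1\ge2$ does not depend on $K$. Take $K=C_1^2$ and iterate:
$$\mathcal E_0(h)\le\sqrt\beta\sum_{n<n^*}C_1^{3-n}\,hL(\ell_{n+1},h)+C_1^{n^*}\mathcal E_{n^*}(h).$$
Here $C_1^{n^*}\le\ell_{n^*}^{1/2}$ and $\mathcal E_{n^*}(h)\le C\beta^2h\,\ell_{n^*}^{-3}$. The last term, summed over $h\le H$, is thus at most $C\beta^2R^{4/5-5/4}\le1$.

Put $F(h)=\mathcal E_0(h)+\sqrt\beta\,hL(\ell_0,h)$. By (5),
$$\sum_{h\le H}F(h)\le CG\sqrt\beta\sum_{n\ge0}(n+1)C_1^{-n}+1\le CG\sqrt\beta+1. \tag{6}$$

We now bound this sum from below. Fix $h_0$ as in Lemma 4, and apply Lemma 3 with $\ell=a/h_0$, $\ell'=\ell_0$, $I=I_{-1}$ and $I'=I_0$. This gives
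$$\langle|W_{a/h_0,h}|\rangle_{I_{-1}}\le C\Bigl(\frac{h_0}hF(h)\Bigr)^{1/2}+C\frac{h_0}hF(h).$$
For $h\ge h_0$ and $0<\gamma\le1$, the right side is at most $C(h_0/h)^{1/2}(\gamma+F(h)/\gamma)$. Sum over $h$, use Lemma 4, and take $\gamma$ to be a small absolute constant. We obtain
$$\sum_{h_0\le h\le H}(h_0/h)^{1/2}F(h)\ge c .$$

There are at least $c\log N$ choices of $h_0$. Adding these inequalities gives $\sum_{h\le H}F(h)\ge c\log N$. Comparison with (6) yields
$$c\log N\le G\sqrt\beta=12\,G^{3/2}\varepsilon^{-1/2},$$
that is, $G\ge c\,\varepsilon^{1/3}(\log N)^{2/3}$. For large $N$ this exceeds $\varepsilon$, so $G=R^2D(\mu,\mathcal P_{2\pi+\varepsilon})$. Theorem 3 follows. ∎

## 6. Preliminaries for chaining

Let $g:[0,1]\to\mathbb R^2$ be 1-Lipschitz. For a dyadic interval $I$, let $c_I$ be the value of $g$ at the midpoint of $I$ minus the mean of its values at the endpoints. Then $g$ is the sum of its chord and the tents of vector height $c_I$ over the intervals $I$. Put
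$$a_k(g)=\Bigl(2^k\sum_{|I|=2^{-k}}|c_I|^2\Bigr)^{1/2},\qquad k\ge0 .$$
The derivatives of the tents are orthogonal, so $\sum_ka_k(g)^2\le\int|g'|^2\le1$. Translating $g$ does not change the numbers $a_k(g)$.

**Lemma 5.** *For $n\ge0$ and $0<\sigma\le4$ there is a family $\mathcal S_{n,\sigma}$ of at most $\exp\{C(2^n+\log(8/\sigma))\}$ plane sets with the following properties.*

1. *Every $S\in\mathcal S_{n,\sigma}$ satisfies $|S^{[r]}|\le C(\sigma2^{-n}+r+2^nr^2)$ for all $r\ge0$.*
2. *If $g$ is 1-Lipschitz, $g(0)\in[0,4]^2$ and $\sum_k2^{-|n-k|/4}a_k(g)\le\sigma$, then the image of $g$ lies in a member of $\mathcal S_{n,\sigma}$.*

*Proof.* We attach a set to each $g$ as in (2) of the statement, and count the sets so obtained. We use the fact that at most $(CL)^m$ vectors in $\mathbb Z^m$ have $\ell^1$ norm at most $Lm$, for $L\ge1$.

Let $g_n$ interpolate $g$ linearly at the multiples of $2^{-n}$. Round $g(0)$ and $g(1)$ to the grid of mesh $\sigma2^{-n}$. For $k<n$, round the coefficients $c_I$ with $|I|=2^{-k}$ to the grid of mesh $\sigma2^{k-2n}$. This produces a polygonal curve $\tilde g$ with $\|\tilde g-g_n\|_\infty\le C\sigma2^{-n}$.

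At level $k$ we have $\sum|c_I|\le a_k(g)\le2^{(n-k)/4}\sigma$. The rounded coefficients are thus described by $2^{k+1}$ integers with $\ell^1$ norm at most $C2^k8^{n-k}$. The logarithm of the number of possible curves $\tilde g$ is at most
$$C\bigl(n+\log(8/\sigma)\bigr)+C\sum_{k<n}2^k(1+n-k)\le C\bigl(2^n+\log(8/\sigma)\bigr).$$

For $|I|=2^{-n}$ let $r_I=\sup_I|g-g_n|\le2^{-n}$. By Cauchy–Schwarz,
$$\sum_Ir_I\le\sum_{k\ge n}\sum_I\max_{I'\subset I,\ |I'|=2^{-k}}|c_{I'}|\le\sum_{k\ge n}2^{(n-k)/2}a_k(g)\le\sigma .$$
Round each $r_I+\|\tilde g-g_n\|_\infty$ up to a multiple $\tilde r_I$ of $\sigma2^{-n}$. Then $\tilde r_I\le C2^{-n}$ and $\sum\tilde r_I\le C\sigma$, so these radii can be chosen in at most $\exp(C2^n)$ ways.

Let $S$ be the union of the $\tilde r_I$-neighborhoods of the segments $\tilde g(I)$. It contains the image of $g$. Each segment has length at most $C2^{-n}$, so
$$|S^{[r]}|\le C\sum_I\bigl\{2^{-n}(\tilde r_I+r)+(\tilde r_I+r)^2\bigr\},$$
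which gives the area bound. ∎

## 7. Proof of Theorem 4

### 7.1. The construction

We return to the original coordinates. Let $M$ be large, and in this section put
$$R=M^{2/3},\quad J=\log M,\quad\lambda=J^{1/6},\quad b=\lambda/R,\quad\delta=R^{-2}.$$
Fix a smooth function $\chi\ge0$, supported in $[-1,1]^2$, whose integer translates add up to $1$. For rotations $O_Q$, $Q=(Q_1,Q_2)\in\mathbb Z^2$, to be chosen later, let
$$\mu=M^{-2}\sum_Q\ \sum_{p\in M^{-1}O_Q\mathbb Z^2}\chi(p/b-Q)\,\delta_p .$$
The restriction of $\mu$ to $U$ is a rule with at most $CM^2$ nodes. Write $Q^*=bQ+[-2b,2b]^2$.

For a primitive vector $m\in\mathbb Z^2$, the direction perpendicular to $O_Qm$ is an element of $\mathbb R/\pi\mathbb Z$. We call it a *$q$-mark* of $Q$ if $q\ge1$ is dyadic and $q\le|m|<2q$. Distinct $q$-marks of $Q$ are at least $1/(4q^2)$ apart. Put $\tau_q=1/(bMq)$.

A *standard arc* is a polygonal arc in $U$ with total turning at most $\pi/8$. The boundary of a member of $\mathcal P_\kappa$ can be cut at vertices into at most $C\kappa$ standard arcs. Each is the graph, over one of the coordinate axes, of a function $f$ with $|f'|\le3$ and $\operatorname{Var}f'\le4$. We describe everything for graphs over the $x$-axis; the other case is obtained by exchanging the coordinates.

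Given such an arc $\gamma$, call $Q$ *relevant* if $Q^*$ meets $\gamma$. Let $\gamma_Q$ be the part of $\gamma$ where $|x-bQ_1|\le2b$. Let $v_Q$ be its total turning, and let $\omega_Q$ be its direction at some point, with abscissa $x_Q$. Each column contains at most $C$ relevant indices. So there are at most $C/b$ of them, and $\sum_Qv_Q\le C$.

Finally, let $Z_{q,k}(\gamma)$ be the number of relevant $Q$ that have a $q$-mark within distance $2^k(\tau_q+v_Q)$ of $\omega_Q$.

### 7.2. A deterministic estimate

**Lemma 6.** *Let $A\subset U$ be a polygon of perimeter at least $\delta$, with boundary cut into standard arcs $\gamma$. For every choice of the rotations,*
$$\bigl|\mu(A)-|A|\bigr|\le C\sum_\gamma\Bigl\{J^{5/6}R^{-2}+\sum_{k\ge0}4^{-k}\sum_{q\le b^{-1/2}}\frac b{Mq}Z_{q,k}(\gamma)\Bigr\}.$$

*Proof.* We first reduce the error to boundary integrals. Take a smooth probability density $\rho$, supported in the unit disc and positive on the closed disc of radius $1/2$. Put $\rho_t(z)=t^{-2}\rho(z/t)$ and $u_t=\mu*\rho_t$. Then
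$$\Bigl|\mu(A)-\int_Au_\delta\Bigr|\le\mu\bigl((\partial A)^{[\delta]}\bigr)\le C\delta\int_{\partial A}u_{4\delta}\,ds .$$
Each arc has length at most $C$. It therefore suffices to bound $\int_A(u_\delta-1)$ and $\delta\int_{\partial A}(u_{4\delta}-1)\,ds$.

For $t\in\{\delta,4\delta\}$, Poisson summation gives
$$u_t(z)-1=\sum_Q\ \sum_{0\ne\zeta\in MO_Q\mathbb Z^2}\Phi_{Q,\zeta}(z)\,e(\zeta\cdot z),$$
where
$$\Phi_{Q,\zeta}(z)=\int\rho_t(v)\,\chi\Bigl(\frac{z-v}b-Q\Bigr)e(-\zeta\cdot v)\,dv .$$
The function $\Phi_{Q,\zeta}$ is supported in the interior of $Q^*$. Integration by parts in $v$ shows that its derivatives of order $j\le6$ are at most $Cb^{-j}(1+\delta|\zeta|)^{-5}$.

Let $\partial$ denote differentiation in the direction of $\zeta$, and put $\Psi_{Q,\zeta}=\sum_{j=0}^4(-2\pi i|\zeta|)^{-j}\partial^j\Phi_{Q,\zeta}$. With $\mathbf n$ the outer normal, the divergence theorem gives
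$$\int_A\Phi_{Q,\zeta}\,e(\zeta\cdot z)\,dz=\int_{\partial A}\frac{\zeta\cdot\mathbf n}{2\pi i|\zeta|^2}\Psi_{Q,\zeta}\,e(\zeta\cdot z)\,ds+O\bigl(b^2(b|\zeta|)^{-5}\bigr).$$
The error terms add up to at most $C(bM)^{-5}\le CR^{-2}$.

Next we estimate one family of parallel frequencies. Fix an arc $\gamma$, a relevant $Q$, and $\zeta=MO_Qm$ with $m$ primitive and $q\le|m|<2q$. Let $S(Q,m)$ be the sum of the two quantities
$$\Bigl|\sum_{j\ne0}\int_{\gamma_Q}\frac{\zeta\cdot\mathbf n}{2\pi ij|\zeta|^2}\Psi_{Q,j\zeta}\,e(j\zeta\cdot z)\,ds\Bigr|,\qquad\delta\sum_{j\ne0}\Bigl|\int_{\gamma_Q}\Phi_{Q,j\zeta}\,e(j\zeta\cdot z)\,ds\Bigr|,$$
with $t=\delta$ in the first and $t=4\delta$ in the second. We claim that
$$S(Q,m)\le Cw_q,\qquad\text{where }w_q=\frac b{Mq}\bigl(1+q/\sqrt R\bigr)^{-4}. \tag{7}$$

Since $\gamma_Q$ has length at most $Cb$ and $\delta M=R^{-1/2}$, taking absolute values proves this for the second quantity, and also for the first when $\delta|\zeta|\ge1$. When $\delta|\zeta|<1$, note that $\Psi_{Q,j\zeta}-\Phi_{Q,j\zeta}=O(1/|j|)$. Moreover, $\sum_{j\ne0}\Phi_{Q,j\zeta}(z)e(j\zeta\cdot z)/(2\pi ij)$ is an average of the product of a translate of $\chi(\cdot/b)$ and a sawtooth function, so it is bounded. This proves (7).

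Let $d$ be the distance from $\omega_Q$ to the mark of $m$. If $Q^*$ contains no endpoint of $\gamma$, we claim more:
$$S(Q,m)\le Cw_q\min\{1,(\tau_q+v_Q)^2/d^2\}. \tag{8}$$
We may assume $d\ge2(\tau_q+v_Q)$. Parametrize $\gamma_Q$ by arclength, and let $\phi(s)=j\zeta\cdot z(s)$. Then $\phi'$ is a step function with $|\phi'|\ge c|j\zeta|d$.

Each term with index $j$ is $|j\zeta|^{-1}(1+\delta|\zeta|)^{-4}$ times an integral $\int Fe(\phi)\,ds$. Here $F$ vanishes near the ends of $\gamma_Q$. It is the product of a smooth function of the direction, with bounded derivative, and a function of $z$ whose derivatives of order $i\le2$ are $O(b^{-i})$. Integration by parts gives
$$\int Fe(\phi)\,ds=-\frac1{2\pi i}\int e(\phi)\,d(F/\phi').$$
The jumps of $F/\phi'$ contribute at most $Cv_Q/(|j\zeta|d^2)$. The remaining part has density $F'/\phi'$, and a second integration by parts bounds its contribution by
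$$\operatorname{Var}(F'/\phi'^2)\le\frac{C(1+v_Q/d)}{b|j\zeta|^2d^2}.$$
Thus the integral is at most $Cb\,\tau_q(\tau_q+v_Q)/(|j|d^2)$. Summing over $j$ proves (8).

It remains to sum over $Q$ and $m$. We have
$$\sum_qw_qq^2\le C\lambda R^{-2},\qquad b^{-1}\sum_qw_qq^2\tau_q\le CJ\lambda^{-1}R^{-2}. \tag{9}$$
By (7) and (9), the boundedly many $Q$ for which $Q^*$ contains an endpoint contribute at most $C\lambda R^{-2}$.

For the others, the minimum in (8) is at most $4\sum_{k\ge0}4^{-k}1_{\{d\le2^k(\tau_q+v_Q)\}}$. An interval of length $r$ that contains a $q$-mark contains at most $1+4q^2r$ of them. The total contribution of these $Q$ is therefore at most
$$C\sum_{k\ge0}4^{-k}\sum_qw_q\Bigl\{Z_{q,k}(\gamma)+2^kq^2\sum_Q(\tau_q+v_Q)\Bigr\}.$$
By (9), the second term in braces contributes at most $C(\lambda+J/\lambda)R^{-2}$. For $q>b^{-1/2}$ we use $Z_{q,k}\le C/b$, and these terms contribute at most $C\sqrt b/M=C\sqrt\lambda R^{-2}$. Since $\lambda=J^{1/6}$, the lemma follows. ∎

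### 7.3. The choice of rotations and the proof of Theorem 4

Extend the function defining a standard arc linearly to $[0,1]$. It is a difference of two convex functions with bounded values and slopes. By Bronshtein's bound, these functions have a $b$-net, chosen among themselves, with at most $\exp(Cb^{-1/2})$ elements.

To each element of the net attach a *frame*: the set $\mathcal F$ of all $Q$ for which $Q^*$ comes within vertical distance $b$ of its graph. A frame has at most $C$ indices in each column. The relevant indices of any standard arc lie in a single frame.

For $S\subset\mathbb R^2$, let $X_q(\mathcal F,S)$ be the number of $Q\in\mathcal F$ such that $(bQ_1,\alpha)\in S^{[2b+\tau_q]}$ for some real $\alpha$ representing a $q$-mark of $Q$.

**Lemma 7.** *The rotations can be chosen so that the following holds for both coordinate axes. For every frame $\mathcal F$, every 1-Lipschitz map $g:[0,1]\to[0,1]\times\mathbb R$ with image $\Gamma$, and all real numbers $t_q$,*
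$$\sum_{q\le b^{-1/2}}\frac b{Mq}X_q\bigl(\mathcal F,\Gamma+(0,t_q)\bigr)\le CJ^{5/6}R^{-2}.$$

*Proof.* Choose the rotations independently and uniformly. For fixed $\mathcal F$, $q$ and $S$, the variable $X=X_q(\mathcal F,S)$ is a sum of independent indicators. Each mark is uniform on $\mathbb R/\pi\mathbb Z$. Hence the probability that $Q$ is counted is at most $Cq^2$ times the length of the section of $S^{[2b+\tau_q]}$ at $x=bQ_1$. The mean $\bar X$ of $X$ therefore satisfies
$$\bar X\le Cq^2b^{-1}\,|S^{[3b+\tau_q]}| .$$
The exponential Markov inequality gives $\Pr(X\ge2\bar X+u)\le e^{-u}$.

Apply this with $u=C(2^n+b^{-1/2})$, and take a union bound over both axes, all frames, all $q\le b^{-1/2}$, all $n\ge0$, all dyadic $\sigma\in[J^{-1/2},4]$, and all $S\in\mathcal S_{n,\sigma}$. By Lemma 5, there is a choice of rotations for which
$$X_q(\mathcal F,S)\le C\bigl\{q^2b^{-1}(\sigma2^{-n}+b+\tau_q)+2^n+b^{-1/2}\bigr\} \tag{10}$$
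in all these cases with $2^n\le5q/\sqrt b$. Here the term $2^nr^2$ of Lemma 5 has been absorbed, because both $b$ and $\tau_q$ are at most $\sqrt b/q$.

Given $g$, put
$$\sigma_n=J^{-1/2}+\sum_k2^{-|n-k|/4}a_k(g).$$
Then $\sigma_n\le4$, consecutive terms have ratio between $2^{-1/4}$ and $2^{1/4}$, and Young's inequality gives $\sum_{n\le CJ}\sigma_n^2\le C$.

Let $n=n(q)$ be the least index with $4^n\ge\sigma_nq^2/b$. For large $M$ it is positive, so
$$\sigma_nq^2/b\le4^n<5\sigma_nq^2/b .$$
In particular, $2^n\le5q/\sqrt b$ and $n\le CJ$, and each $n$ arises from at most two values of $q$.

A vertical shift by a multiple of $\pi$ does not change $X_q$. After such a shift, Lemma 5 places $\Gamma+(0,t_q)$ in a member of $\mathcal S_{n,\sigma}$, where $\sigma$ is $\sigma_n$ rounded up to a dyadic number. By (10), the term with index $q$ in the lemma is at most
$$C\Bigl\{\frac{\sqrt{b\,\sigma_{n(q)}}}M+\frac{qb}M+\frac1{bM^2}+\frac{\sqrt b}{Mq}\Bigr\}.$$
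Hölder's inequality gives $\sum_{n\le CJ}\sqrt{\sigma_n}\le CJ^{3/4}$. The sum over $q$ is thus at most
$$C\bigl(\sqrt\lambda\,J^{3/4}+J/\lambda\bigr)R^{-2}\le CJ^{5/6}R^{-2}.\qquad∎$$

*Proof of Theorem 4.* Fix the rotations given by Lemma 7, a standard arc $\gamma$, and a frame containing its relevant indices. Start with the graph of the direction $x\mapsto\arctan f'(x)$ of $\gamma$, with its jumps filled by vertical segments. For each relevant $Q$, insert at $(x_Q,\omega_Q)$ a vertical excursion of length $2^{k+1}v_Q$ upward and another downward. The resulting curve $\Gamma_k$ has length at most $C2^k$.

If $Q$ is counted in $Z_{q,k}(\gamma)$, it has a $q$-mark $\alpha$ within $2^{k+1}v_Q$ or within $2^{k+1}\tau_q$ of $\omega_Q$. In the first case, $(bQ_1,\alpha)$ is within $2b$ of $\Gamma_k$. In the second case, it is within $2b+\tau_q$ of $\Gamma_0+(0,j\tau_q)$ for some integer $|j|\le2^{k+1}$.

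Cut these curves into pieces of length at most one. At most $C2^k$ applications of Lemma 7 then give
$$\sum_{q\le b^{-1/2}}\frac b{Mq}Z_{q,k}(\gamma)\le C2^kJ^{5/6}R^{-2}.$$
By Lemma 6,
$$\bigl|\mu(A)-|A|\bigr|\le C\kappa J^{5/6}R^{-2}$$
for every $A\in\mathcal P_\kappa$ of perimeter at least $\delta$. A polygon of smaller perimeter lies in a square of side $\delta$ inside $U$. Since $\mu\ge0$, the bound for that square gives the bound for the polygon.

For large $N$, take $M=c\sqrt N$ with $c$ so small that $\mu$ has at most $N$ nodes in $U$. Then $J^{5/6}R^{-2}\le CN^{-2/3}(\log N)^{5/6}$. Bounded values of $N$ are covered by increasing $C$. ∎
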